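\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,float,algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{algorithm}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Gradient and Matrix-Vector Complexities of\\ Parameter-Free Inexact Augmented Lagrangian Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
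\maketitle

\begin{abstract}
We study the cost of computing a verifiable $\epsilon$-KKT point of a convex composite problem with linear constraints $\cA z=b$. The best known bounds for augmented Lagrangian (AL) methods, due to Sujanani, Ghadimi, and Wolkowicz, are $\cO(\epsilon^{-1})$ gradient evaluations for convex objectives and $\cO(\epsilon^{-1/2}\log\epsilon^{-1})$ for strongly convex ones. Both require a compact domain. We assume only that a KKT pair exists, and give two parameter-free inexact AL methods with last-iterate guarantees.

For convex objectives, the first method needs $\cO(\sqrt{LR/\epsilon})$ gradient evaluations and $\cO(\|\cA\|R/\epsilon)$ products with $\cA$ and $\cA^*$, up to an additive logarithm of the error in an initial guess. Here $L$ is the smoothness constant and $R$ is the initial primal-dual distance. For strongly convex objectives, the second method needs $\cO(\log\epsilon^{-1})$ gradient evaluations and $\cO(\epsilon^{-1/2})$ products. It avoids the logarithmic factor by \emph{decreasing} the penalty parameter. Lower bounds for linear-span methods match each count, including its dependence on the problem constants, at all tolerances in the convex case and at small tolerances in the strongly convex case. The methods extend to conic constraints.
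\end{abstract}

\section{Introduction}

Augmented Lagrangian (AL) methods reduce a constrained problem to a sequence of penalized ones, and they supply with each iterate a multiplier against which optimality can be tested. We study their first-order complexity on the problem
\begin{equation}\label{P}
\min\{\psi(z):=\psi_s(z)+\psi_n(z):\ \cA z=b\}.
\end{equation}
Here $\E$ is a Euclidean space and $\cA:\E\to\R^m$ is linear and nonzero. The function $\psi_s:\E\to\R$ is convex with $L$-Lipschitz gradient, and $\psi_n$ is closed, proper, and convex with a computable proximal mapping. The sum $\psi$ is $\mu$-strongly convex for some $\mu\ge0$. Its domain may be unbounded.

Given a multiplier $p$ and a penalty parameter $c>0$, a standard inexact AL iteration finds an approximate minimizer $z$ of
\begin{equation}\label{AL}
\cL_c(\cdot,p):=\psi+P_{c,p},\qquad P_{c,p}(z):=\ip{p}{\cA z-b}+\frac c2\|\cA z-b\|^2,
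\end{equation}
and replaces $p$ by $p+c(\cA z-b)$. The aim is an \emph{$(\epsilon,\rho)$-KKT triple} $(z,p,r)$, meaning that
\begin{equation}\label{KKT}
r\in\nabla\psi_s(z)+\partial\psi_n(z)+\cA^*p,\qquad \|r\|\le\rho,\qquad \|\cA z-b\|\le\epsilon .
\end{equation}
We write $N_\nabla$ for the number of evaluations of $\nabla\psi_s$, and $N_\cA$ for the number of products with $\cA$ or $\cA^*$. All our methods use $\cO(N_\nabla+N_\cA)$ proximal evaluations.

Sujanani, Ghadimi, and Wolkowicz \cite{SGW} showed that parameter-free AL methods reach \eqref{KKT}, with $\rho=\epsilon$, in $\cO(\epsilon^{-1})$ evaluations of both kinds. For $\mu>0$ their bound is $\cO(\epsilon^{-1/2}\log\epsilon^{-1})$. These results assume that $\dom\psi_n$ is compact, and their constants involve its diameter. The last-iterate result further assumes that $\psi_n$ is Lipschitz and that an interior feasible point exists, and it depends on the smallest positive singular value of $\cA$. The order $\epsilon^{-1}$ is optimal when a gradient of $\psi_s+P_{c,p}$ is counted as one operation, but this does not say how many gradients of $\psi_s$ are needed.

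This paper asks what the optimal values of $N_\nabla$ and $N_\cA$ are, and whether a standard AL method can attain both without these hypotheses and without knowing any problem constant. We identify both values and construct such methods.

Three ideas are used. First, subproblems are stopped by a relative test that involves no diameter and can be met at the optimal cost in each oracle. Second, for $\mu>0$, we obtain feasibility with a large penalty and then stationarity with geometrically decreasing penalties, so that high accuracy is only requested from cheap subproblems. Third, solving earlier, cheaper subproblems more accurately prevents a wrong estimate of $\mu$ from driving the penalty too high.

\subsection{Literature Review}

\subsubsection{Parameter-Free and Sliding Methods for Unconstrained Minimization}
Lan, Ouyang, and Zhang \cite{LOZ} obtained optimal parameter-free bounds for small gradients by accumulative regularization, a relative of the recursive regularization of Allen-Zhu \cite{AZ}. A composite version is the subproblem solver in \cite{SGW}. Accelerated gradient sliding \cite{LO} separates the oracle costs of two smooth summands. Kovalev et al.\ \cite{KBBGS} obtain such a separation from an inner solver that makes gradients small, and Wu et al.\ \cite{WOZL} give a parameter-free sliding method for the objective gap. Our solver uses the accumulation of \cite{LOZ}, nesting in the manner of \cite{KBBGS}, and the accelerated proximal iteration of G\"uler \cite{Guler} and Monteiro and Svaiter \cite{MS}.

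\subsubsection{Inexact Augmented Lagrangian and Saddle-Point Methods}
The convergence theory of inexact AL methods goes back to Rockafellar \cite{Rock}. Our stopping test is a hybrid proximal extragradient condition of Solodov and Svaiter \cite{SS}. Eckstein and Silva \cite{ES} used a related test, with an auxiliary sequence like ours, for unregularized AL subproblems. For \eqref{KKT}, Lan and Monteiro \cite{LM} proved an $\cO(\epsilon^{-7/4})$ bound. The proximal AL methods of Lu and Zhou \cite{LZ} and Lu and Mei \cite{LuMei} need $\cO(\epsilon^{-1}\log\epsilon^{-1})$ evaluations and allow nonlinear conic constraints. The bounds of Burns and Liang \cite{BL} are also near-optimal.

Outside the AL framework, accelerated primal-dual methods are optimal for gap functions \cite{CLO,OX}, which do not bound the residual $r$. Anchored extragradient methods \cite{YR,KG} do bound it, using $\cO((L+\|\cA\|)R/\epsilon)$ calls to every oracle, where $R$ is the initial primal-dual distance. For $\mu>0$, the closest result we know is that of Ke, Mei, and Zhang \cite{KMZ} on strongly convex--strongly concave problems, which accumulates regularization in both variables. If it is applied to the Lagrangian of \eqref{P} with a dual regularization of order $\epsilon/R$, it yields $\cO((L+\|\cA\|)\sqrt{R/(\mu\epsilon)})$ calls to every oracle when the constants are known. The bound for their parameter-free variant then carries a factor $\log^2\epsilon^{-1}$.

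\subsection{Summary of Contributions}
\begin{enumerate}
\item For convex objectives we reduce $N_\nabla$ from $\cO(\epsilon^{-1})$ to $\cO(\epsilon^{-1/2})$ while keeping $N_\cA=\cO(\epsilon^{-1})$ (Theorem~\ref{thm:convex}).
\item For strongly convex objectives we reduce $N_\nabla$ to $\cO(\log\epsilon^{-1})$ and $N_\cA$ to $\cO(\epsilon^{-1/2})$, without knowledge of $\mu$ (Theorem~\ref{thm:sc} and Corollary~\ref{cor:sc}).
\item Both results concern the last iterate and assume only that a KKT pair exists.
\item We give lower bounds that match the dependence on the problem constants (Theorem~\ref{thm:lower}).
\item The upper bounds hold unchanged for affine conic constraints. On bounded domains their orders in $\epsilon$ persist for nonlinear conic constraints (Theorem~\ref{thm:conic}).
\end{enumerate}

\begin{table}[H]
\centering\small
\caption{Orders of complexity for \eqref{KKT} with $\rho=\epsilon$.}
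\medskip
\begin{tabular}{llcccc}
\toprule
Objective & Method & $N_\nabla$ & $N_\cA$ & Parameter-free & Unbounded domain\\
\midrule
Convex & Proximal AL \cite{LuMei} & $\epsilon^{-1}\log\epsilon^{-1}$ & $\epsilon^{-1}\log\epsilon^{-1}$ & Yes & Yes\\
& Anchoring \cite{YR,KG} & $\epsilon^{-1}$ & $\epsilon^{-1}$ & No & Yes\\
& AL \cite{SGW} & $\epsilon^{-1}$ & $\epsilon^{-1}$ & Yes & No\\
& Algorithm~\ref{alg:ip} & $\epsilon^{-1/2}$ & $\epsilon^{-1}$ & Yes & Yes\\
\midrule
Strongly & Proximal AL \cite{LuMei} & $\epsilon^{-1/2}\log\epsilon^{-1}$ & $\epsilon^{-1/2}\log\epsilon^{-1}$ & No & Yes\\
convex & AL \cite{SGW} & $\epsilon^{-1/2}\log\epsilon^{-1}$ & $\epsilon^{-1/2}\log\epsilon^{-1}$ & Yes & No\\
& Deduced from \cite{KMZ} & $\epsilon^{-1/2}$ & $\epsilon^{-1/2}$ & No & Yes\\
& Algorithm~\ref{alg:dp} & $\log\epsilon^{-1}$ & $\epsilon^{-1/2}$ & Yes & Yes\\
\bottomrule
\end{tabular}
\end{table}

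\subsection{Basic Definitions and Notation}
Norms are Euclidean, $\partial$ is the convex subdifferential, and $\log^+t:=\max\{\log t,0\}$. The notation $\cO(\cdot)$ hides a universal constant, except when we give only the order in $\epsilon$ for a fixed instance. A \emph{simple quadratic} is a function $q(u)=\frac\lambda2\|u\|^2+\ip vu+\text{const}$ with $\lambda>0$. Minimizing $\psi_n+q$ takes one proximal evaluation.

A \emph{certificate} is a quadruple $(z,p,r,g)$ with $r\in\partial\psi(z)+\cA^*p$ and $g=\cA z-b$. Any two certificates satisfy
\begin{equation}\label{mono}
\ip{r-r'}{z-z'}-\ip{g-g'}{p-p'}\ge\mu\|z-z'\|^2,
\end{equation}
because $\partial\psi$ is $\mu$-strongly monotone. Differentiating \eqref{AL} shows that, with $g=\cA z-b$,
\begin{equation}\label{update}
r\in\partial_z\cL_c(z,p)\quad\Longrightarrow\quad (z,\,p+cg,\,r,\,g)\text{ is a certificate}.
\end{equation}

\section{Linearly-Constrained Convex Optimization}\label{sec:convex}

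All our upper bounds are proved under the following assumption.

\begin{assump}\label{ass}
Problem \eqref{P} has a KKT pair $(z_*,p_*)$. Equivalently, $(z_*,p_*,0,0)$ is a certificate.
\end{assump}

Let $(z_0,p_0)$ be the starting pair, and let $R_z\ge\|z_0-z_*\|$ and $R_p\ge\|p_0-p_*\|$ be positive numbers. They are used only in the analysis. Subproblems are solved to the following accuracy.

\begin{definition}
Let $F$ be closed, proper, and convex, and let $\sigma>0$. A pair $(z,r)$ is a \emph{$\sigma$-step for $F$ from $x$} if
\begin{equation}\label{step}
r\in\partial F(z),\qquad \|r\|^2\le\sigma\ip r{x-z}.
\end{equation}
\end{definition}

Expanding the square shows that the inequality in \eqref{step} is equivalent to
\begin{equation}\label{ball}
\left\|r-\tfrac\sigma2(x-z)\right\|\le\tfrac\sigma2\|x-z\|.
\end{equation}
The test is verifiable and concerns a subgradient of the unregularized function $F$. Every exact minimizer passes it with $r=0$. As in \cite{SGW}, regularization occurs only inside the subproblem solver.

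Subsection~\ref{sec:sar} presents that solver, and Subsection~\ref{sec:ip} presents the AL method built on it.

\subsection{SAR Method: Parameter-Free Sliding Subproblem Solver}\label{sec:sar}

The basic routine computes a step for a sum $f+H$. It uses gradients of $f$ and a subroutine that computes steps for $H+q$, where $q$ is a simple quadratic.

\begin{algorithm}[H]
\caption{AR-Step$(f,H,x,\sigma)$}\label{alg:ar}
\begin{algorithmic}[1]
\REQUIRE convex differentiable $f$, closed proper convex $H$, a point $x\in\E$, and $\sigma>0$.
\STATE set $\gamma_0=\sigma/2$, $y_0=x$, and $q_0=\frac{\gamma_0}2\|\cdot-y_0\|^2$;
\FOR{$s=0,1,\ldots$}
\STATE set $(B,\tau,z,\xi)\gets(0,\gamma_s,y_s,y_s)$;
\WHILE{$B<256/\gamma_s$}
\STATE let $\beta>0$ solve $\tau\beta^2=2(B+\beta)$, and set $y=(Bz+\beta\xi)/(B+\beta)$;
\STATE compute a $(\tau/3)$-step $(z^+,e)$ for $H+q_s+\ip{\nabla f(y)}{\cdot}+\frac\tau6\|\cdot-y\|^2$ from $y$;
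\STATE set $v=e+\frac\tau3(y-z^+)+\nabla f(z^+)-\nabla f(y)$;
\STATE if $\|v\|^2\le\tau\ip v{y-z^+}$, \emph{accept}: $(z,\xi,B)\gets(z^+,\xi-\beta v,B+\beta)$;\\ otherwise \emph{reject}: $\tau\gets4\tau$;
\ENDWHILE
\STATE set $r=v-\nabla q_s(z)$; if $\|r\|^2\le\sigma\ip r{x-z}$, \textbf{return} $(z,r)$;
\STATE set $y_{s+1}=z$, $\gamma_{s+1}=4\gamma_s$, and $q_{s+1}=q_s+\frac{3\gamma_s}2\|\cdot-y_{s+1}\|^2$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

We call a pass through the for loop a \emph{stage}, and a pass through the while loop a \emph{trial} with parameter $\tau$. The sliding accumulative regularization (SAR) method nests two copies of AR-Step. The smoother of $\psi_s$ and $P_{c,p}$ belongs in the outer copy, and SAR uses rejected trials to decide which one that is.

\begin{algorithm}[H]
\caption{SAR$(c,p,x,\sigma)$}\label{alg:sar}
\begin{algorithmic}[1]
\STATE set $f_1=\psi_s$, $f_2=P_{c,p}$, $M_1=M_2=\sigma$, and $(o,i)=(1,2)$;
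\STATE run AR-Step$(f_o,f_i+\psi_n,x,\sigma)$ and return its output. Compute each step for $f_i+\psi_n+q$ by AR-Step$(f_i,\psi_n+q,\cdot,\cdot)$, and each step for $\psi_n+q$ by exact minimization;
\STATE during the run, whenever a trial with $f=f_j$ is rejected at parameter $\tau$, set $M_j\gets\max\{M_j,4\tau\}$. If then $M_o>4M_i$, abort the run, exchange $o$ and $i$, and go to line 2.
\end{algorithmic}
\end{algorithm}

The proof of the next theorem is in Appendix~\ref{app}.

\begin{theorem}\label{thm:sar}
For all $c,\sigma>0$, $p\in\R^m$, and $x\in\E$, SAR returns a $\sigma$-step for $\cL_c(\cdot,p)$ from $x$ with
\[
N_\nabla=\cO\big(1+\sqrt{L/\sigma}\big),\qquad N_\cA=\cO\big(1+\|\cA\|\sqrt{c/\sigma}\big).
\]
\end{theorem}

These counts contain no logarithm and no distance. They hold even if $\cL_c(\cdot,p)$ has no minimizer.

\subsection{Last-Iterate Convergence of an Increasing-Penalty AL Method}\label{sec:ip}

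The increasing-penalty inexact AL (IP-IAL) method doubles the penalty and halves $\sigma$ at each iteration, so that their product stays equal to $(\rho/\epsilon)^2$.

\begin{algorithm}[H]
\caption{IP-IAL Method}\label{alg:ip}
\begin{algorithmic}[1]
\REQUIRE $z_0\in\E$, $p_0\in\R^m$, tolerances $\epsilon,\rho>0$, and an arbitrary $\hat R_1>0$.
\STATE set $x_0=z_0$;
\FOR{$k=1,2,\ldots$}
\STATE set $\hat R_k=2^{k-1}\hat R_1$, $c_k=\rho\hat R_k/\epsilon^2$, and $\sigma_k=\rho/\hat R_k$;
\STATE set $(z_k,r_k)=\text{SAR}(c_k,p_{k-1},x_{k-1},\sigma_k)$ and $g_k=\cA z_k-b$;
\STATE set $p_k=p_{k-1}+c_kg_k$ and $x_k=x_{k-1}-r_k/\sigma_k$;
\STATE if $\|g_k\|\le\epsilon$ and $\|r_k\|\le\rho$, \textbf{return} $(z_k,p_k,r_k)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The auxiliary point $x_k$ enters only the starting point and the stopping test of the next subproblem. The number $\hat R_k$ is a guess for the weighted distance
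\begin{equation}\label{R}
R:=\big(R_z^2+(\epsilon/\rho)^2R_p^2\big)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:convex}
Suppose that Assumption~\ref{ass} holds, and let $\bar R=\max\{R,\hat R_1\}$.
\begin{enumerate}
\item[(a)] Every iterate of IP-IAL satisfies $\|g_k\|^2/\epsilon^2+\|r_k\|^2/\rho^2\le R^2/\hat R_k^2$.
\item[(b)] IP-IAL returns an $(\epsilon,\rho)$-KKT triple with
\[
N_\nabla=\cO\left(\sqrt{\frac{L\bar R}{\rho}}+\log\frac{2\bar R}{\hat R_1}\right),\qquad
N_\cA=\cO\left(\frac{\|\cA\|\bar R}{\epsilon}+\log\frac{2\bar R}{\hat R_1}\right).
\]
\end{enumerate}
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:convex}}

The argument rests on one descent inequality, which holds for any solver that returns $\sigma_k$-steps.

\begin{lemma}\label{lem:fejer}
Let $E_k=\|x_k-z_*\|^2+(\epsilon/\rho)^2\|p_k-p_*\|^2$. For every iteration $k\ge1$,
\[
E_{k-1}-E_k\ge\hat R_k^2\left(\frac{\|g_k\|^2}{\epsilon^2}+\frac{\|r_k\|^2}{\rho^2}\right).
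\]
\end{lemma}

\begin{proof}
By \eqref{step}, $\ip{r_k}{x_{k-1}-z_*}\ge\|r_k\|^2/\sigma_k+\ip{r_k}{z_k-z_*}$. The updates of $x_k$ and $p_k$ therefore give
\begin{align*}
\|x_{k-1}-z_*\|^2-\|x_k-z_*\|^2&\ge\frac{\|r_k\|^2}{\sigma_k^2}+\frac2{\sigma_k}\ip{r_k}{z_k-z_*},\\
\|p_{k-1}-p_*\|^2-\|p_k-p_*\|^2&=c_k^2\|g_k\|^2-2c_k\ip{g_k}{p_k-p_*}.
\end{align*}
Multiply the second relation by $(\epsilon/\rho)^2=1/(c_k\sigma_k)$ and add it to the first. The inner products combine to
\[
\frac2{\sigma_k}\big[\ip{r_k}{z_k-z_*}-\ip{g_k}{p_k-p_*}\big],
\]
which is nonnegative by \eqref{update} and \eqref{mono}. Finally, $1/\sigma_k^2=\hat R_k^2/\rho^2$ and $(\epsilon/\rho)^2c_k^2=\hat R_k^2/\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Lemma~\ref{lem:fejer} gives $0\le E_k\le E_{k-1}\le E_0\le R^2$, and hence (a). The method therefore stops no later than the first $k$ with $\hat R_k\ge R$. All its iterations have $\hat R_k\le2\bar R$, and there are $\cO(\log(2\bar R/\hat R_1))$ of them. The output satisfies \eqref{KKT} by \eqref{update}. By Theorem~\ref{thm:sar}, iteration $k$ uses $\cO(1+(L\hat R_k/\rho)^{1/2})$ gradients and $\cO(1+\|\cA\|\hat R_k/\epsilon)$ products. Summing the two geometric series proves (b).
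\end{proof}

\section{Linearly-Constrained Strongly Convex Optimization}\label{sec:sc}

We now assume $\mu>0$. Feasibility calls for a penalty of order $R_p/\epsilon$, at which each halving of the subproblem residual costs on the order of $\epsilon^{-1/2}$ products. Driving that residual down to $\rho$ at this penalty is what produces a logarithmic factor. The decreasing-penalty inexact AL (DP-IAL) method instead solves the expensive subproblem coarsely and then lowers the penalty.

\subsection{Last-Iterate Convergence of a Decreasing-Penalty AL Method}

DP-IAL works in \emph{cycles}, each with a fixed estimate $\sigma$ of $\mu$. To \emph{restart} means to replace $\sigma$ by $\sigma/4$ and return to line 2.

\begin{algorithm}[H]
\caption{DP-IAL Method}\label{alg:dp}
\begin{algorithmic}[1]
\REQUIRE $z_0\in\E$, $p_0\in\R^m$, tolerances $\epsilon,\rho>0$, and scalars $c_0,\mu_0>0$.
\STATE set $\sigma\gets\mu_0$, $u_{-1}=z_0$, and $c_k=4^kc_0$ for $k\ge0$;
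\FOR{$K=0,1,\ldots$ (search phase)}
\STATE set $(u_K,r_K)\gets\text{SAR}(c_K,p_0,u_{K-1},\sigma)$;
\FOR{$k=0,\ldots,K$}
\WHILE{$\|r_k\|>\frac\epsilon2\,4^{k-K}\sqrt{\sigma c_k}$}
\STATE set $(u,r)\gets\text{SAR}(c_k,p_0,u_k,\sigma)$;
\STATE if $\|r\|>\|r_k\|/2$, \textbf{restart}; otherwise set $(u_k,r_k)\gets(u,r)$;
\ENDWHILE
\ENDFOR
\STATE if $\|\cA u_k-b\|\le\epsilon/2$ for some $k\le K$, fix such a $k$ and leave the search phase;
\ENDFOR
\STATE set $(z,r,c)\gets(u_k,r_k,c_k)$, $g\gets\cA z-b$, and $p\gets p_0+cg$;
\WHILE{$\|r\|>\rho$ (descent phase)}
\STATE set $c\gets c/4$, $(z,r)\gets\text{SAR}(c,p,z,\sigma)$, $g\gets\cA z-b$, and $p\gets p+cg$;
\STATE if $\|g\|^2+2\|r\|^2/(\sigma c)>\epsilon^2$, \textbf{restart};
\ENDWHILE
\STATE \textbf{return} $(z,p,r)$.
\end{algorithmic}
\end{algorithm}

The search phase selects the first penalty parameter, and each $u_k$ is a candidate for the first AL iterate from $p_0$. The descent phase continues with standard AL iterations, and the output is the last of them. The factor $4^{k-K}$ tightens the tolerance of every earlier candidate when a larger penalty is tried. This keeps the search short when $\sigma>\mu$.

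\begin{theorem}\label{thm:sc}
Suppose that Assumption~\ref{ass} holds and $\mu_0\ge\mu>0$. Define
\[
\Lambda=\log\left(e+\frac{\mu R_z^2}{c_0\epsilon^2}+\frac{\mu c_0\epsilon^2}{\rho^2}\right),\qquad
k_*=\left\lceil\log_4^+\frac{4R_p}{c_0\epsilon}\right\rceil,\qquad
J=\log^3\frac{e\mu_0}{\mu}.
\]
Then DP-IAL returns an $(\epsilon,\rho)$-KKT triple with
\begin{align*}
N_\nabla&=\cO\left(\Big(\sqrt{L/\mu}+J\Big)(\Lambda+k_*^2)\right),\\
N_\cA&=\cO\left(\|\cA\|\sqrt{\frac{R_p}{\mu\epsilon}}+\|\cA\|\Lambda\sqrt{\frac{c_0}{\mu}}+J(\Lambda+k_*^2)\right).
\end{align*}
\end{theorem}

If $\mu_0<\mu$, the theorem applies with $\mu_0$ in place of $\mu$. An upper estimate is also easy to compute: $\ip{v-v'}{z-z'}/\|z-z'\|^2\ge\mu$ whenever $v\in\partial\psi(z)$, $v'\in\partial\psi(z')$, and $z\ne z'$. If $\mu_0\le L$, then $J=\cO(\sqrt{L/\mu})$.

Any fixed $c_0$ already gives $N_\cA=\cO(\epsilon^{-1/2})$ for $\rho=\epsilon$. The following choice uses no problem data and gives the optimal order for both counts.

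\begin{cor}\label{cor:sc}
In Theorem~\ref{thm:sc}, let $\rho=\epsilon$ and $c_0=1/(\epsilon\log^3(e+1/\epsilon))$. For all $\epsilon$ below a threshold that depends on $\mu,\mu_0,\|\cA\|,R_z,R_p$, we have, with universal constants,
\[
N_\nabla=\cO\left(\Big(\sqrt{L/\mu}+J\Big)\log\frac1\epsilon\right),\qquad
N_\cA=\cO\left(\|\cA\|\sqrt{\frac{R_p}{\mu\epsilon}}\right).
\]
\end{cor}

\subsubsection{Proofs of Theorem~\ref{thm:sc} and Corollary~\ref{cor:sc}}

The first term of $\mu_0,\mu_0/4,\ldots$ that does not exceed $\mu$ is larger than $\mu/4$. Replacing $\mu$ by this term changes the claimed bounds by at most a universal factor. We may therefore assume that $\mu_0=4^T\mu$ for an integer $T\ge0$.

The first lemma shows that a correct estimate is never discarded. Its second part is the reason the penalty can be lowered without losing feasibility.

\begin{lemma}\label{lem:norestart}
Let $\sigma\le\mu$.
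\begin{enumerate}
\item[(a)] If $F=\cL_c(\cdot,p)$, $r\in\partial F(z)$, and $(z^+,r^+)$ is a $\sigma$-step for $F$ from $z$, then $\|r^+\|\le\|r\|/2$.
\item[(b)] Let $(z,p,r,g)$ be a certificate and $c^+=c/4$. If $(z^+,r^+)$ is a $\sigma$-step for $\cL_{c^+}(\cdot,p)$ from $z$, and $g^+=\cA z^+-b$, then
\[
\|g^+\|^2+\frac{2\|r^+\|^2}{\sigma c^+}\le\|g\|^2+\frac{2\|r\|^2}{\sigma c}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, \eqref{step} gives
\begin{equation}\label{key}
\ip{r^+-r}{z^+-z}-\mu\|z^+-z\|^2\le-\frac{\|r^+\|^2}\sigma+\|r\|\|z^+-z\|-\mu\|z^+-z\|^2\le-\frac{\|r^+\|^2}\sigma+\frac{\|r\|^2}{4\mu}.
\end{equation}
In (a), the left side is nonnegative because $F$ is $\mu$-strongly convex. Hence $\|r^+\|^2\le\sigma\|r\|^2/(4\mu)\le\|r\|^2/4$.

In (b), \eqref{update} and \eqref{mono} show that the left side is at least
\[
c^+\ip{g^+-g}{g^+}\ge\frac{c^+}2\big(\|g^+\|^2-\|g\|^2\big).
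\]
Multiply \eqref{key} by $2/c^+$ and use $1/(2\mu c^+)\le2/(\sigma c)$.
\end{proof}

The next estimates hold whether or not $\sigma$ is correct.

\begin{lemma}\label{lem:est}
Let $r\in\partial_z\cL_c(z,p_0)$ and $g=\cA z-b$. Then
\begin{equation}\label{est1}
\|g\|\le\frac{R_p}c+\frac{\|r\|}{2\sqrt{\mu c}},\qquad
\|z-z_*\|\le\frac{\|r\|}\mu+\frac{R_p}{2\sqrt{\mu c}}.
\end{equation}
If $(z,r)$ is a $\sigma$-step for $\cL_c(\cdot,p_0)$ from $x$, then also
\begin{equation}\label{est2}
\|r\|\le\sigma\|x-z_*\|+\frac{R_p}2\sqrt{\frac\sigma c}.
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{mono} to $(z,p_0+cg,r,g)$ and $(z_*,p_*,0,0)$ gives
\[
\ip r{z-z_*}\ge\mu\|z-z_*\|^2+c\|g\|^2-R_p\|g\|.
\]
We have $c\|g\|^2-R_p\|g\|\ge-R_p^2/(4c)$ and $\ip r{z-z_*}-\mu\|z-z_*\|^2\le\|r\|^2/(4\mu)$. Consequently,
\[
c\|g\|^2\le R_p\|g\|+\frac{\|r\|^2}{4\mu},\qquad
\mu\|z-z_*\|^2\le\|r\|\|z-z_*\|+\frac{R_p^2}{4c}.
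\]
For a $\sigma$-step we also get
\[
\|r\|^2\le\sigma\ip r{x-z_*}-\sigma\ip r{z-z_*}\le\sigma\|r\|\|x-z_*\|+\frac{\sigma R_p^2}{4c}.
\]
All three claims follow because $\theta^2\le\alpha\theta+\beta^2$ with $\alpha,\beta\ge0$ implies $\theta\le\alpha+\beta$.
\end{proof}

\begin{prop}\label{prop:cycle}
Consider a cycle with $\sigma=4^t\mu$, where $t\ge0$, and let $\bar K=k_*+\lceil t/2\rceil$.
\begin{enumerate}
\item[(a)] The search phase never goes beyond $K=\bar K$.
\item[(b)] It calls SAR with penalty $c_k$ at most $\cO(1+t+\bar K-k)$ times for $k\ge1$, and at most $\cO(\Lambda+t+\bar K)$ times for $k=0$.
\item[(c)] The descent phase calls SAR at most $\cO(\Lambda+t+\bar K)$ times. It ends with a restart or an $(\epsilon,\rho)$-KKT triple.
\item[(d)] If $t=0$, there is no restart.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If the test in line 10 is reached with $K=\bar K$, then
\[
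\|r_{k_*}\|\le\frac\epsilon2\,4^{-t/2}\sqrt{\sigma c_{k_*}}=\frac\epsilon2\sqrt{\mu c_{k_*}}.
\]
Since $R_p\le c_{k_*}\epsilon/4$, the first bound in \eqref{est1} gives $\|\cA u_{k_*}-b\|\le\epsilon/2$. So the search ends.

(b) Let $r_k^0$ be the residual from the first call with penalty $c_k$, and set $\theta_k=\|r_k^0\|/(\epsilon\sqrt{\sigma c_k})$. By (a), a later call with this penalty is made only if $\|r_k\|>\frac\epsilon24^{k-\bar K}\sqrt{\sigma c_k}$. Each such call halves $\|r_k\|$ or ends the cycle. The number of calls is thus at most
\[
2+\log_2^+\big(2\cdot4^{\bar K-k}\theta_k\big).
\]
For $k\ge1$, the first call starts from a point $u_{k-1}$ with $\|r_{k-1}\|\le\frac\epsilon2\sqrt{\sigma c_{k-1}}$. By \eqref{est1},
\[
\|u_{k-1}-z_*\|\le\frac{\epsilon\sqrt{\sigma c_k}}{4\mu}+\frac{R_p}{\sqrt{\mu c_k}}.
\]
Now \eqref{est2} and $R_p/(c_k\epsilon)\le4^{\bar K-k}$ give $\theta_k\le4^{t-1}+(2^t+1)4^{\bar K-k}$. For $k=0$, \eqref{est2} gives $\theta_0\le2^t(\mu R_z^2/(c_0\epsilon^2))^{1/2}+4^{\bar K}$. Both counts follow.

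(c) Let $V=\|g\|^2+2\|r\|^2/(\sigma c)$. At the start of the descent phase, $V\le\epsilon^2/4+\epsilon^2/2$. Afterwards the restart test ensures that $V\le\epsilon^2$ whenever the loop condition is examined. If the loop exits, then $\|g\|\le\epsilon$ and $\|r\|\le\rho$, so \eqref{KKT} holds by \eqref{update}. A further pass requires $\rho^2<\|r\|^2\le\sigma c\epsilon^2/2$. Since $c\le c_{\bar K}$ initially and each pass divides $c$ by 4, the number of passes is at most
\[
1+\log_4^+(\sigma c_{\bar K}\epsilon^2/\rho^2)=\cO(\Lambda+t+\bar K).
\]

(d) Lemma~\ref{lem:norestart}(a) rules out a restart in the search phase. Part (b) of that lemma shows that $V$ does not increase in the descent phase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
By Proposition~\ref{prop:cycle}, the method returns an $(\epsilon,\rho)$-KKT triple, and its cycles have distinct values $t\in\{0,\ldots,T\}$. The cycle with a given $t$ calls SAR
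\[
n_t=\cO\big((1+t)^2(\Lambda+k_*^2)\big)
\]
times. Let $S_t$ be the sum of $\sqrt c$ over these calls. We have $\sqrt{c_k}=2^{k-\bar K}\sqrt{c_{\bar K}}$, the descent penalties decrease geometrically, and $c_{k_*}\le\max\{c_0,16R_p/\epsilon\}$. Therefore
\[
S_t=\cO\big(\Lambda\sqrt{c_0}+(1+t)\sqrt{c_{\bar K}}\big)=\cO\big(\Lambda\sqrt{c_0}+(1+t)2^{t/2}\sqrt{c_0+R_p/\epsilon}\big).
\]
Since $\sigma^{-1/2}=2^{-t}\mu^{-1/2}$, Theorem~\ref{thm:sar} yields
\[
N_\nabla=\cO\Big(\sum_{t=0}^Tn_t\big(1+2^{-t}\sqrt{L/\mu}\big)\Big),\qquad
N_\cA=\cO\Big(\sum_{t=0}^T\big(n_t+2^{-t}S_t\|\cA\|/\sqrt\mu\big)\Big).
\]
The series $\sum(1+t)^22^{-t}$ and $\sum(1+t)2^{-t/2}$ converge, and $\sum_{t\le T}(1+t)^2=\cO(J)$. This gives both bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sc}]
As $\epsilon\to0$, we have $\Lambda=(1+o(1))\log\epsilon^{-1}$ and $k_*=\cO(\log\log\epsilon^{-1})$. Hence $k_*^2=o(\Lambda)$, $\Lambda\sqrt{c_0}=o(\epsilon^{-1/2})$, and $J\Lambda=o(\epsilon^{-1/2})$. Substitute these in Theorem~\ref{thm:sc}.
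\end{proof}

\section{Lower Complexity Bounds}

A \emph{linear-span method} started at $(0,0)$ maintains subspaces $X\subseteq\E$ and $Y\subseteq\R^m$, initially $\{0\}$ and $\operatorname{span}\{b\}$. For some $z\in X$ or $p\in Y$, each operation adds $\nabla\psi_s(z)$, $\operatorname{prox}_{\lambda\psi_n}(z)$, or $\cA^*p$ to $X$, or adds $\cA z$ to $Y$. The output pair $(z,p)$ lies in $X\times Y$. IP-IAL and DP-IAL are methods of this kind. The instances below are variants of the classical ones in \cite{Nem,Nes,OX}, adapted to \eqref{KKT}.

\begin{theorem}\label{thm:lower}
Fix $L\ge\mu\ge0$ and positive $a,R_z,R_p,\epsilon,\rho$. Consider all instances of \eqref{P} with constants $L$ and $\mu$, with $\|\cA\|\le a$, and with a KKT pair such that $\|z_*\|\le R_z$ and $\|p_*\|\le R_p$. Suppose that a linear-span method finds an $(\epsilon,\rho)$-KKT triple for each of them using at most $N_\nabla$ gradients and $N_\cA$ products. Then, with $1/0=\infty$,
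\[
N_\cA+2\ge\frac a4\min\left\{\max\left\{\frac{R_z}\epsilon,\frac{R_p}\rho\right\},\sqrt{\frac{R_p}{\mu\epsilon}}\right\},
\qquad
N_\nabla+1\ge\begin{cases}\frac12\sqrt{LR_z/\rho},&\mu=0,\\[1mm]
\frac12\big(\sqrt{L/\mu}-1\big)\log\frac{\mu R_z}{\sqrt2\rho},&\mu>0.\end{cases}
\]
\end{theorem}

Taking $\mu=0$ and $R_z=(\epsilon/\rho)R_p=R/\sqrt2$ shows that both leading terms of Theorem~\ref{thm:convex} are optimal, for all values of $L,\|\cA\|,R,\epsilon,\rho$. If the ratio $R_z/R_p$ is known, running IP-IAL with feasibility tolerance $\min\{\epsilon,\rho R_z/R_p\}$ matches the lower bounds for each pair $(R_z,R_p)$. For $\mu>0$ and small $\epsilon$, Corollary~\ref{cor:sc} matches the product bound. It also matches the gradient bound when $L\ge\max\{4\mu,\mu_0\}$.

\begin{proof}
In every instance below $\psi_n=0$. Write $\mathbf 1$ for the vector of ones and $e_j$ for the coordinate vectors.

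\emph{Products.} Let $n=N_\cA+2$ and $\alpha=a/2$. Define $W\in\R^{n\times n}$ by $(Wz)_j=z_j-z_{j-1}$, with the convention that the zeroth coordinate is $0$. Then $\|W\|\le2$, $\|W^{-1}\|\le n$, $W\mathbf1=e_1$, and $\ip{\mathbf1}{Wz}=z_n$. In the next two instances, only a product can introduce a nonzero coordinate after the first, and it introduces at most the next one. The output therefore has $z_n=p_n=0$.

First take $\cA=\alpha W$, $b=2\epsilon\sqrt n\,e_1$, and $\psi_s=\frac\mu2\|\cdot\|^2$. Then $\|z_*\|=2\epsilon n/\alpha$, and $p_*=-\mu(\cA^*)^{-1}z_*$ has norm at most $2\mu\epsilon n^2/\alpha^2$. The output satisfies $\|\cA z-b\|\ge|\ip{\mathbf1}{\cA z-b}|/\sqrt n=2\epsilon$, so this instance cannot belong to the class. Hence
\[
n>\frac{aR_z}{4\epsilon}\qquad\text{or}\qquad n>a\sqrt{\frac{R_p}{8\mu\epsilon}}.
\]

Next take $\cA=\alpha W^\top$, $b=0$, and $\psi_s(z)=\frac\mu2\|z\|^2-\beta z_1$ with $\beta=\alpha R_p/\sqrt n$. This instance belongs to the class, with $z_*=0$ and $p_*=(\beta/\alpha)\mathbf1$. The output satisfies $\|z\|\le n\epsilon/\alpha$ and $\ip{\mathbf1}r=\mu\ip{\mathbf1}z-\beta$. Thus $\beta\le\sqrt n(\rho+\mu n\epsilon/\alpha)$, that is, $R_p\le n\rho/\alpha+\mu\epsilon n^2/\alpha^2$. Hence
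\[
n\ge\frac{aR_p}{4\rho}\qquad\text{or}\qquad n\ge a\sqrt{\frac{R_p}{8\mu\epsilon}}.
\]
The two displays together give the bound on $N_\cA$.

\emph{Gradients.} We may assume $L>\mu$. Let $z=(x,s)\in\R^n\times\R$, $\cA z=as$, $b=0$, and
\[
\psi_s(z)=\tfrac12\ip x{Qx}-\beta x_1+\tfrac\mu2s^2,
\]
where $Q$ is tridiagonal. The output has $s=p=0$, $x_j=0$ for $j>N_\nabla$, and $\|r\|=\|Qx-\beta e_1\|$. Let $\Delta$ be the $n\times n$ tridiagonal matrix with diagonal entries $2$ and off-diagonal entries $-1$.

For $\mu=0$, take $n=N_\nabla+1$, $Q=\frac L4\Delta$, and $\beta=LR_z/(4\sqrt n)$. The solution has coordinates $\frac{4\beta}L(1-\frac j{n+1})$, so its norm is at most $R_z$. For $v=(1,2,\ldots,n)$, the vector $Qv$ is a multiple of $e_n$. Therefore $\ip v{Qx-\beta e_1}=-\beta$, and $\rho\ge\beta n^{-3/2}=LR_z/(4n^2)$.

For $\mu>0$, let $k=N_\nabla+1$, $n=2k$, and $\omega=(\sqrt{L/\mu}-1)/(\sqrt{L/\mu}+1)$. Take $Q=\mu I+\frac{L-\mu}4(\Delta-\omega e_ne_n^\top)$, whose spectrum lies in $[\mu,L]$ by Gershgorin's theorem. The solution $x_*$ is proportional to $(\omega^j)_{j=1}^n$, and we choose $\beta$ so that $\|x_*\|=R_z$. Its last $k$ coordinates have squared norm at least $\omega^{2k}R_z^2/2$. Hence $\rho\ge\mu\|x-x_*\|\ge\mu\omega^kR_z/\sqrt2$. The claim follows from $\log(1/\omega)\le2/(\sqrt{L/\mu}-1)$.
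\end{proof}

\section{Extension to Conic Constraints}

Replace $\cA z=b$ by $-G(z)\in\cK$, where $\cK$ is a closed convex cone with dual cone $\cK^*$. Assume that $G:\E\to\R^m$ is continuously differentiable and that $\ip p{G(\cdot)}$ is convex for all $p\in\cK^*$. The penalty term becomes
\[
P_{c,p}(z)=\max_{y\in\cK^*}\Big\{\ip y{G(z)}-\frac1{2c}\|y-p\|^2\Big\}.
\]
The maximizer $p^+$ is the projection of $p+cG(z)$ onto $\cK^*$. The function $P_{c,p}$ is convex, and $\nabla P_{c,p}(z)=G'(z)^*p^+$. In both AL methods, replace $\cA z-b$ by $g=(p^+-p)/c$. A certificate is now a quadruple with
\[
p\in\cK^*,\qquad r\in\partial\psi(z)+G'(z)^*p,\qquad G(z)-g\in N_{\cK^*}(p),
\]
where $N$ denotes the normal cone. The goal is a certificate with $\|r\|\le\rho$ and $\|g\|\le\epsilon$. Now $N_\cA$ counts evaluations of $G$, products with $G'(z)^*$, and projections.

\begin{theorem}\label{thm:conic}
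Suppose that some $(z_*,p_*,0,0)$ is a certificate.
\begin{enumerate}
\item[(a)] If $G(z)=\cA z-b$, then Theorems~\ref{thm:convex} and~\ref{thm:sc} and Corollary~\ref{cor:sc} hold as stated.
\item[(b)] Let $G'$ be locally Lipschitz, $\dom\psi_n$ bounded, and $\rho=\epsilon$. Then IP-IAL has $N_\nabla=\cO(\epsilon^{-1/2})$ and $N_\cA=\cO(\epsilon^{-1})$. If $\mu>0$, DP-IAL with $c_0$ as in Corollary~\ref{cor:sc} has $N_\nabla=\cO(\log\epsilon^{-1})$ and $N_\cA=\cO(\epsilon^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The optimality condition for $p^+$ gives \eqref{update}. To obtain \eqref{mono}, let $\cL(z,p)=\psi(z)+\ip p{G(z)}$. For two certificates, strong convexity of $\cL(\cdot,p)$ and the inequality $\ip{G(z)-g}{p'-p}\le0$ give
\[
\cL(z',p)-\cL(z,p')\ge\ip r{z'-z}+\ip g{p-p'}+\frac\mu2\|z-z'\|^2 .
\]
Adding the same inequality with the certificates exchanged yields \eqref{mono}. Apart from the cost of SAR, Sections~\ref{sec:convex} and~\ref{sec:sc} use the constraints only through \eqref{mono}, \eqref{update}, and the convexity of $P_{c,p}$. In case (a), $\nabla P_{c,p}$ is $c\|\cA\|^2$-Lipschitz, so that cost is also unchanged.

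For (b), let $D$ be the diameter of $\dom\psi_n$, and let $\delta(x)=\dist(x,\dom\psi_n)$. Consider a call to AR-Step from $x$. Relations \eqref{pot} and \eqref{contract} below do not use smoothness, and they show that $\delta(\xi)\le d_0\le\delta(x)+D$. Each $y$ either equals $\xi$ or is a convex combination of $\xi$ and a point of the domain, and each $z^+$ lies in the domain. So SAR evaluates gradients only where $\delta\le\delta(x)+2D$.

Every call to SAR has $\delta(x)\le R$. For IP-IAL this follows from Lemma~\ref{lem:fejer}, and DP-IAL starts each call at $z_0$ or in the domain. All gradient evaluations therefore lie in a compact convex set that does not depend on $\epsilon$. On this set $\nabla P_{c,p}$ is Lipschitz with constant at most $C(c+\|p\|)$, for some $C$ independent of $\epsilon$.

The multipliers passed to SAR are bounded independently of $\epsilon$ as well. In IP-IAL, $\|p-p_*\|\le R$. In DP-IAL, $\|p-p_0\|\le\frac43\epsilon c_{\bar K}$, which is bounded because $c_0\epsilon\le1$. By the proof of Theorem~\ref{thm:sar}, each call thus contributes $\cO(1+\sqrt{c/\sigma}+\sigma^{-1/2})$ to $N_\cA$, with an instance-dependent constant. The additional term $\sigma^{-1/2}$ sums to the same order as the bound on $N_\nabla$.
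\end{proof}

\section{Conclusion}

Standard inexact AL methods can compute verifiable KKT points with optimal numbers of gradient evaluations and matrix-vector products, without a compact domain and without knowledge of the problem constants. In the convex case the bounds are tight at all tolerances, up to an additive logarithm of the error in the initial guess. In the strongly convex case our bound holds at all tolerances, but we prove it tight only at small ones. The lower bounds concern linear-span methods, and we claim no optimality for nonlinear constraints. We have not tuned the numerical constants or tested the methods computationally.

\appendix
\section{Proof of Theorem~\ref{thm:sar}}\label{app}

We first analyze one copy of AR-Step.

\begin{lemma}\label{lem:ar}
Let $\nabla f$ be $M$-Lipschitz. The following statements hold at any time during AR-Step$(f,H,x,\sigma)$.
\begin{enumerate}
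\item[(a)] Every rejected trial has $\tau<3M$.
\item[(b)] If a stage ends without any rejection, the method returns at the end of that stage. Any returned pair is a $\sigma$-step for $f+H$ from $x$.
\item[(c)] The parameter of each trial is at most $\sigma$, or at most four times a previously rejected parameter.
\item[(d)] The sum of $\tau^{-1/2}$ over all trials is at most $77\sigma^{-1/2}$.
\end{enumerate}
In particular, if all trial parameters are at most $\bar\tau$, there are at most $77\sqrt{\bar\tau/\sigma}$ trials. One can take $\bar\tau=\max\{\sigma,12M\}$, so the method terminates.
\end{lemma}

\begin{proof}
Let $\Phi_s=f+H+q_s$. This function is $\gamma_s$-strongly convex. Let $w_s$ be its minimizer, and set $d_s=\|y_s-w_s\|$. By construction, every trial of stage $s$ has $v\in\partial\Phi_s(z^+)$.

(a) Let $h=y-z^+$. By \eqref{ball}, $\|e-\frac\tau6h\|\le\frac\tau6\|h\|$. Hence $\|v-\frac\tau2h\|\le(\frac\tau6+M)\|h\|$. If $\tau\ge3M$, this is at most $\frac\tau2\|h\|$, and the trial is accepted by \eqref{ball}.

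(b) Consider an accepted trial, and let $B^+=B+\beta$ and $\xi^+=\xi-\beta v$. Terms multiplied by $B=0$ are read as zero. Using $B^+y=Bz+\beta\xi$, the acceptance test, and $B^+/\tau=\beta^2/2$, we get
\begin{align*}
B[\Phi_s(z^+)-\Phi_s(z)]+\beta[\Phi_s(z^+)-\Phi_s(w_s)]
&\le B^+\ip v{z^+-y}+\beta\ip v{\xi-w_s}\\
&\le-\tfrac{\beta^2}2\|v\|^2+\beta\ip v{\xi-w_s}\\
&=\tfrac12\|\xi-w_s\|^2-\tfrac12\|\xi^+-w_s\|^2 .
\end{align*}
Summing over accepted trials shows that, throughout stage $s$,
\begin{equation}\label{pot}
B[\Phi_s(z)-\Phi_s(w_s)]+\tfrac12\|\xi-w_s\|^2\le\tfrac12d_s^2 .
\end{equation}
Write $y_{s+1}$ for the value of $z$ at the end of the stage. There $B\gamma_s\ge256$, so strong convexity gives $\|y_{s+1}-w_s\|\le d_s/16$. Since $w_s$ minimizes $\Phi_s$ and $w_{s+1}$ minimizes $\Phi_s+\frac{3\gamma_s}2\|\cdot-y_{s+1}\|^2$, we also have $\|w_{s+1}-y_{s+1}\|\le\|w_s-y_{s+1}\|$. Thus
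\begin{equation}\label{contract}
d_s\le16^{-s}d_0,\qquad \|y_{s+1}-y_s\|\le\tfrac{17}{16}d_s .
\end{equation}

Suppose now that stage $s$ has no rejection. Its last trial has $\tau=\gamma_s$ and $\beta^2\ge512/\gamma_s^2$. By \eqref{pot}, $\beta\|v\|=\|\xi-\xi^+\|\le2d_s$. Therefore $\|v\|\le\gamma_sd_s/11\le\gamma_0d_0/11$. For $z=y_{s+1}$, define
\[
\tilde r:=r+\gamma_0(z-x)=v-\sum_{j=1}^s3\gamma_{j-1}(z-y_j)\in\partial\Phi_0(z).
\]
By \eqref{contract}, $\|z-y_j\|\le\frac{17}{15}16^{-j}d_0$. Since $\sum_{j\ge1}3\cdot4^{j-1}16^{-j}=\frac14$, it follows that
\[
\|\tilde r\|\le\left(\tfrac1{11}+\tfrac{17}{60}\right)\gamma_0d_0\le\tfrac12\gamma_0d_0 .
\]
Strong convexity of $\Phi_0$ gives $\|z-w_0\|\le d_0/2$, and so $\|z-x\|\ge d_0/2$. Hence $\|\tilde r\|\le\gamma_0\|z-x\|$. This is \eqref{ball} because $\gamma_0=\sigma/2$, so the method returns. At the end of any stage we have $r\in\partial(f+H)(z)$, so any returned pair satisfies \eqref{step}.

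(c) Within stage $s$, the parameter is $\gamma_s$ or four times a rejected one. We have $\gamma_0\le\sigma$. If $s\ge1$, then stage $s-1$ had a rejection by (b), and its first rejected parameter was $\gamma_{s-1}=\gamma_s/4$.

(d) An accepted trial has $\beta=\sqrt{2B^+/\tau}$. It therefore increases $\sqrt B$ by
\[
\frac{\beta}{\sqrt{B^+}+\sqrt B}\in\big[(2\tau)^{-1/2},(2/\tau)^{1/2}\big].
\]
Since $\tau\ge\gamma_s$, we have $\sqrt B\le(16+\sqrt2)\gamma_s^{-1/2}$ throughout stage $s$. The accepted trials of this stage thus contribute at most $25\gamma_s^{-1/2}$ to the sum. Its rejected parameters are $\gamma_s,4\gamma_s,\ldots$, which contribute at most $2\gamma_s^{-1/2}$. Summing over the stages gives $54\gamma_0^{-1/2}\le77\sigma^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sar}]
The gradients of $f_1$ and $f_2$ have Lipschitz constants $L_1=L$ and $L_2=c\|\cA\|^2$. By Lemma~\ref{lem:ar}(a), $M_j\le\max\{\sigma,12L_j\}$ at all times. By Lemma~\ref{lem:ar}(b), a run that is not aborted returns the required step. Let $M_j^{(n)}$ be the value of $M_j$ at the end of run $n$.

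\emph{Cost of one run.} By Lemma~\ref{lem:ar}(c) and the exchange rule, each outer trial begins with $\tau\le M_o\le4M_i$. Run $n$ therefore has at most $77(M_o^{(n)}/\sigma)^{1/2}$ outer trials. An outer trial with parameter $\tau$ makes one inner call, whose trial parameters are at most $\max\{\tau/3,M_i^{(n)}\}\le\frac43M_i^{(n)}$. That call has at most $154(M_i^{(n)}/\tau)^{1/2}$ trials. Summing over the outer trials with Lemma~\ref{lem:ar}(d) gives $\cO((M_i^{(n)}/\sigma)^{1/2})$ inner trials. Each trial evaluates two gradients of its own function, and each inner trial uses one proximal evaluation. Hence run $n$ evaluates $\nabla f_j$ at most $\cO((M_j^{(n)}/\sigma)^{1/2})$ times, for $j=1,2$.

\emph{Sum over runs.} Suppose that runs $n$ and $n+1$ are both aborted. Let $j$ be the outer index of run $n+1$, and $j'$ the other index. Then
\[
M_j^{(n+1)}>4M_{j'}^{(n+1)}\ge4M_{j'}^{(n)}>16M_j^{(n)}.
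\]
Each index is the outer one in alternate runs. So, apart from the first and last runs, each nondecreasing sequence $M_j^{(n)}$ grows by a factor of at least 16 every two runs. There are thus finitely many runs, and
\[
\sum_n\big(M_j^{(n)}/\sigma\big)^{1/2}=\cO\big(1+\sqrt{L_j/\sigma}\big).
\]
A gradient of $f_2$ costs one product with $\cA$ and one with $\cA^*$, which completes the proof.
\end{proof}

\end{document}
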